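# The exact percolation threshold of random geometric irrigation graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broutin, Devroye and Lugosi showed that the largest component of a random geometric irrigation graph jumps from $o(n)$ to $n-o(n)$ vertices when the mean number of choices per vertex goes from $1$ to a constant greater than $1$. We resolve this jump. Let $\Delta=\pi nr^2$, with $1\ll\Delta\ll\sqrt n\log n$, and let each vertex make a second choice with probability $p$. Then the giant component appears at $p\sim2\log^2\Delta/\Delta^2$ and grows continuously according to an explicit formula. For every radius with $\Delta\to\infty$, we also determine when the giant contains almost all vertices, and when a single choice already produces a giant.

## 1. Introduction

Place $n$ independent uniform points on the torus $[0,1]^2$, and let $0<r=r_n\le1$. Each point $x$ draws an independent copy $\xi_x$ of an integer random variable $\xi\ge1$. It then chooses $\xi_x$ of the points at distance less than $r$, uniformly without replacement (all of them if there are too few). The *irrigation graph* $\Gamma$ joins each point to its choices. As in the formal definition in [1], a point may choose itself; the proofs are unchanged if it may not.

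Write $\mathscr C_1$ for the number of vertices of the largest component, and $\Delta=\pi nr^2$.

### Previous results

Broutin, Devroye and Lugosi [1] proved the following.

* If the law of $\xi$ is fixed and $\mathbf E\xi>1$, then for each $\varepsilon>0$ there is $\gamma$ such that $r\ge\gamma\sqrt{\log n/n}$ implies $\mathscr C_1\ge(1-\varepsilon)n$ with high probability (whp). The preprint assumes $\xi$ bounded; the journal version does not.
* If $\xi\equiv1$ and $r=o((n\log n)^{-1/3})$, then $\mathscr C_1=o(n)$ in probability.

They asked for the threshold radius when $\xi\equiv1$. I know of no later improvement of either statement. Related work treats full connectivity [2, 3] and lattice analogues [4].

### New results

The law of $\xi$ may now depend on $n$. Put
$$p_c=\frac{2\log^2\Delta}{\Delta^2},\qquad 
\theta(t)=\begin{cases}0,&0\le t\le1,\\[2pt] 1-\dfrac{1+\sqrt{1+8t}}{4t},&t>1.\end{cases}$$

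**Theorem 1.** *Suppose $\Delta\to\infty$ and $\Delta=o(\sqrt n\log n)$. Let $\xi\in\{1,2\}$, with $\mathbf P(\xi=2)/p_c\to t\in[0,\infty)$. Then $\mathscr C_1/n\to\theta(t)$ in probability.*

**Theorem 2.** *Suppose only that $\Delta\to\infty$, and let $M=\min\{n,\Delta^2/\log^2\Delta\}$.*

*(a) If $M\,\mathbf P(\xi\ge2)\to\infty$, then $\mathscr C_1/n\to1$ in probability.*

*(b) If $\mathscr C_1/n\to1$ in probability, then $M(\mathbf E\xi-1)\to\infty$.*

*(c) If $\xi\equiv1$, then $\mathscr C_1/n\to0$ in probability if and only if $r=o(n^{-1/4}\sqrt{\log n})$.*

Part (a) strengthens the main theorem of [1] in two ways.

* It replaces $\Delta\ge C\log n$ by $\Delta\to\infty$. This is best possible, since for bounded $\Delta$ a positive fraction of the points are isolated.
* It lets $\mathbf E\xi-1$ tend to zero. By (b), the rate is optimal for uniformly bounded $\xi$.

Part (c) answers the question of [1], and shows that the range of $\Delta$ in Theorem 1 cannot be enlarged.

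### Method

The first choices define a random mapping. We show that its orbits have length of order
$$L=\frac{\Delta}{2\log\Delta},$$
and that the component of a given vertex has size about $L^2Z^2$, where $Z$ is standard normal. The second choices join these components in a locally tree-like way, with critical point $p_c=1/(2L^2)$.

The overall scheme (branching process, sprinkling [5], block renormalisation) is familiar from spread-out percolation [6]. The counting step in Section 5 is in the spirit of the two-arm estimate of [7]. The main new ingredients are the local limit in Section 4 and the use of almost harmonic functions to merge clusters in Section 5.

## 2. Set-up

Rescale so that the visibility radius is $1$. We work on a torus of side $\ell$ with point density $\rho=\Delta/\pi$, and put $N=\rho\ell^2$. The original model has $\ell=1/r$ and $N=n$, but we also use smaller tori. Throughout, $\Delta\to\infty$, and we pass to subsequences freely. The letters $c,C$ denote positive constants.

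Cut the torus into square cells of side $\delta=\ell/\lceil\ell\Delta^{1/8}\rceil$. A point set $V$ is *regular* if every cell contains $(1\pm\Delta^{-1/8})\rho\delta^2$ points. By Chernoff's bound, a given cell fails this with probability at most $2e^{-c\sqrt\Delta}$. Hence binomial and Poisson point sets are regular whp when $\ell\le\Delta^{10}$.

In Sections 3–5, $V$ is a deterministic regular set, and all estimates are uniform in $V$.

**The walk.** Let $d(x)$ be the number of points visible from $x$. Uniformly, $d(x)/d(y)\to1$, and $d(x)\sim\Delta$ if $\ell\ge2$. Let $P(x,y)=\mathbf 1\{|x-y|<1\}/d(x)$. This kernel is reversible, with stationary law $\mu\propto d$. For a walk $X$ with kernel $P$, write $X[a,b]=\{X_i:a\le i\le b\}$ and
$$\tau=\min\{j\ge1:X_j\in X[0,j-1]\},\qquad \eta(R)=\max_x\mathbf P_x\big(X[1,\tau]\cap R\ne\emptyset\big).$$
The function $\eta$ is monotone and subadditive in the set $R$.

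**The mapping.** Let $\phi(x)$ be the first choice of $x$. Call the components of the graph with edges $\{x,\phi(x)\}$ *basins*, and let $B(x)$ be the basin of $x$. The *orbit* $\{x,\phi(x),\phi^2(x),\dots\}$ has the law of $X[0,\tau-1]$ under $\mathbf P_x$. Two vertices share a basin exactly when their orbits meet.

**Extra edges.** Independently for each $x$, take $\psi(x)\sim P(x,\cdot)$ and $U_x$ uniform on $[0,1]$. Let $\Gamma_q$ consist of the edges of $\phi$ and the *extra edges* $\{x,\psi(x)\}$ with $U_x\le q$.

When $\ell\ge2$, the irrigation graph with $\xi\le2$ and $\mathbf P(\xi=2)=p\to0$ can be coupled between $\Gamma_p$ and $\Gamma_{p(1+2/\Delta)}$. So on regular sets it suffices to study $\Gamma_q$. Let $\mathcal H_q$ be the multigraph whose nodes are the basins and whose edges are the extra edges.

## 3. Random walk estimates

Divide each cell into tiles $T_x$ of equal area, one for each of its points. Thus $|T_x|\sim1/\rho$. For $u:V\to\mathbb R$, let $\tilde u=\sum_xu(x)\mathbf 1_{T_x}$. Define
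$$G_x(s)=\sum_{k\ge2}(1+s)^{1-k}P^k(x,x).$$

**Lemma 3.** *Let $\ell\ge10$. Uniformly in $x$ and $0<s\le1$,*
$$G_x(s)=(1+o(1))\left(\frac1{sN}+\frac{2\log\min(\ell^2,1/s)+O(1)}{\Delta}\right).\tag{1}$$
*The spectral gap of $P$ is at least $c\ell^{-2}$. For all $u$ and all $z\in\mathbb R^2$,*
$$\ell^{-2}\|\tilde u(\cdot+z)-\tilde u\|_2^2\le C(1+|z|^2)\langle u,(I-P)u\rangle_\mu.\tag{2}$$

*Proof.* Put $\mathcal E(u)=\frac12\sum_{|x-y|<1}(u(x)-u(y))^2$ and $\|u\|_d^2=\sum_x d(x)u(x)^2$. The quadratic form of $s+I-P$ with respect to the weights $d$ is $s\|u\|_d^2+\mathcal E(u)$. Hence, by reversibility,
$$G_x(s)=d(x)\sup_u\frac{(Pu(x))^2}{s\|u\|_d^2+\mathcal E(u)}.$$

For a function $f$ on the torus, let $\bar f(x)$ be its mean on $T_x$, and put
$$\mathcal D_a(f)=\tfrac12\int\!\!\int_{|z|<a}(f(y+z)-f(y))^2\,dz\,dy.$$
Let $a_\pm=1\pm3\delta$. Regularity and Jensen's inequality give
$$\mathcal E(u)\ge(1-o(1))\rho^2\mathcal D_{a_-}(\tilde u),\qquad \|u\|_d^2=(1+o(1))\pi\rho^2\|\tilde u\|_2^2,\tag{3}$$
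$$\mathcal E(\bar f)\le(1+o(1))\rho^2\mathcal D_{a_+}(f),\qquad \|\bar f\|_d^2\le(1+o(1))\pi\rho^2\|f\|_2^2.$$
Also $Pu(x)=\int\Phi\tilde u$ and $P\bar f(x)=\int\Phi f$, where $\Phi=\sum_yP(x,y)\mathbf 1_{T_y}/|T_y|$. This is a bounded probability density supported within distance $2$ of $x$.

By Parseval's identity, $G_x(s)$ therefore lies, up to factors $1+o(1)$, between the values at $a=a_+$ and $a=a_-$ of
$$\frac{\pi^2}{\Delta}\cdot\frac1{\ell^2}\sum_{\omega\in(2\pi/\ell)\mathbb Z^2}\frac{|\hat\Phi(\omega)|^2}{\pi s+m_a(\omega)},\qquad m_a(\omega)=\int_{|z|<a}(1-\cos\omega\cdot z)\,dz.$$
Here $m_a(\omega)\ge c\min(1,|\omega|^2)$. For $|\omega|\le1$ we have $m_a(\omega)=\pi a^4|\omega|^2/8+O(|\omega|^4)$ and $|\hat\Phi(\omega)|^2=1+O(|\omega|^2)$.

The term $\omega=0$ contributes $1/(sN)$. The terms with $|\omega|>1$ contribute $O(\|\Phi\|_2^2/\Delta)=O(1/\Delta)$. By comparison with an integral, the remaining terms contribute
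$$\frac{\pi^2}\Delta\left(\frac1{2\pi}\int_{1/\ell}^1\frac{v\,dv}{\pi s+\pi a^4v^2/8}+O(1)\right)=\frac{2a^{-4}\log\min(\ell^2,1/s)+O(1)}\Delta.$$
This proves (1).

The gap bound and (2) follow from (3) and Parseval's identity. Indeed, $m_a(\omega)\ge c\ell^{-2}$ for $\omega\ne0$, and $|e^{i\omega\cdot z}-1|^2\le C(1+|z|^2)m_a(\omega)$. ∎

Until the end of Section 5 we assume
$$N/L^2\to\infty.\tag{S}$$
For $N=n$, this is the condition $\Delta=o(\sqrt n\log n)$.

**Lemma 4.** *The following hold, with (a) and (b) uniform in $x$.*

*(a) For fixed $a>0$, $\mathbf E_x\eta(X[0,aL])\to0$. Also $\mathbf E_x\eta(X[0,\tau])\to0$.*

*(b) For fixed $a>0$, $\mathbf P_x(\tau>aL)\to e^{-a}$. For all $a>0$, $\mathbf P_x(\tau>aL)\le Ce^{-ca}$.*

*(c) For all $a\ge1$, $\mathbf P_\mu(\max_{j\le\tau}|X_j-X_0|>a\sqrt L)\le Ce^{-ca}$.*

*Proof.* **Return probabilities.** By (S), $\ell^2\ge\Delta^{1-o(1)}$. So (1) gives $G_x(1/L)\sim G_x(2/L)\sim1/L$. With
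$$w_k=(1+1/L)^{1-k}-(1+2/L)^{1-k},$$
it follows that $\sum_{k\ge2} w_kP^k(x,x)=o(1/L)$. Now $w_k\ge c_ak/L$ for $2\le k\le aL$, and $w_k\ge c_a(1+1/L)^{1-k}$ for $k>aL$. Also $P(x,x)=o(1/L)$. Hence, for every fixed $a>0$,
$$\sum_{1\le k\le aL}kP^k(x,x)=o(1),\qquad\sum_{1\le k\le aL}P^k(x,x)\sim\frac1L.\tag{4}$$

**Ranges are hard to hit.** Fix $a$. Let $g(x,y)=\sum_{1\le j\le aL}P^j(x,y)$, and let $R=X[0,aL]$, with any starting point. By Cauchy–Schwarz,
$$g(x,R)\le P(x,R)+\Big(\sum_yg(x,y)^2\Big)^{1/2}\Big(\sum_yP(y,R)^2\Big)^{1/2}.$$
The first term is $O(L/\Delta)=o(1)$. By reversibility and (4),
$$\sum_yg(x,y)^2\le2\sum_{k\le2aL}kP^k(x,x)=o(1),$$
$$\mathbf E\sum_yP(y,R)^2\le4\sum_{i\le j\le aL}\mathbf EP^2(X_j,X_i)=4\sum_{i\le j\le aL}\mathbf EP^{j-i+2}(X_i,X_i)=O(1).$$
Therefore
$$\mathbf E\max_xg(x,R)\to0.\tag{5}$$

**Part (b).** Fix $\varepsilon>0$ and put $k=\lfloor\varepsilon L\rfloor$. Let $Y$ count the pairs $i<j\le k$ with $X_i=X_j$. By (4), $\mathbf E_xY=\varepsilon+o(1)$.

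On $\{\tau\le k\}$, exactly one such pair has $j=\tau$. Every other pair has $\tau\le i$ or $i<\tau<j$. The strong Markov property and (5) give
$$\mathbf P_x(\tau\le k)\le\mathbf E_xY\le(1+\varepsilon+o(1))\,\mathbf P_x(\tau\le k)+o(1).$$

Now cut a walk into a fixed number $m$ of pieces of length $k$. By (5), whp no piece returns to an earlier piece. Thus
$$(1-\varepsilon)^m-o(1)\le\mathbf P_x(\tau>mk)\le(1+\varepsilon)^{-m}+o(1).$$
Letting $\varepsilon\to0$ with $m\varepsilon\to a$ gives the limit. The tail bound follows because $\max_x\mathbf P_x(\tau>k)$ is submultiplicative in $k$.

**Part (a)** follows from (5) and the tail bound.

**Part (c).** We use the forward–backward martingale idea of Lyons and Zheng [8]. Let $\zeta_i\in\mathbb R^2$ be the $i$th step of the stationary walk, and let $\beta(x)=\mathbf E_x\zeta_1$. Then
$$2\sum_{i\le j}\zeta_i=\sum_{i\le j}(\zeta_i-\beta(X_{i-1}))+\sum_{i\le j}(\zeta_i+\beta(X_i))+\beta(X_0)-\beta(X_j).$$
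The terms of the first sum are bounded martingale differences. So are those of the second, in reversed time. By the maximal Azuma inequality, the walk moves distance $a\sqrt L$ by time $aL$ with probability at most $Ce^{-ca}$. Now apply (b). ∎

## 4. The local limit

Let $\mathcal T_t$ be the Galton–Watson tree with mixed Poisson offspring law $\mathrm{Poi}(tZ^2)$. This law has mean $t$ and generating function $(1+2t(1-s))^{-1/2}$. The survival probability is therefore the largest root in $[0,1]$ of
$$(1-\theta)^2(1+2t\theta)=1,$$
which is $\theta(t)$.

The *$j$-ball* of a node of $\mathcal H_q$ consists of the nodes within distance $j$ of it, together with the edges incident to nodes at distance less than $j$.

**Proposition 5.** *Uniformly in $v$, $\mathbf E|B(v)|\sim L^2$. Suppose $2qL^2\to t$, and fix $j$. Uniformly in $v_1\ne v_2$, the $j$-balls of $B(v_1)$ and $B(v_2)$ are whp disjoint, and they converge in law to generations $0,\dots,j$ of two independent copies of $\mathcal T_t$.*

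*Proof.* Fix a finite ordered forest $F$ with two roots and height at most $j$. Let $c_u$ be the number of children of $u$, and let $e=\sum_u c_u$.

A *placement* assigns a pair of vertices $(x_u,y_u)$ to every non-root $u$. For the two roots, set $y_u=v_1$ and $y_u=v_2$ respectively. A placement is *valid* if:

* all these vertices are distinct;
* the basins $B(y_u)$ are distinct;
* $x_w\in B(y_u)$ whenever $w$ is a child of $u$.

Define a finite measure on $[0,\infty)^F$ by
$$\mathfrak m(f)=L^{-2e}\,\mathbf E\sum_{\text{valid}}\ \prod_{u\text{ non-root}}P(x_u,y_u)\ f\big((|B(y_u)|/L^2)_{u\in F}\big).$$
We claim that for all integers $k_u\ge0$, with $n_u=c_u+k_u$,
$$\mathfrak m\Big(\prod_uz_u^{k_u}\Big)\to\prod_u(2n_u-1)!!=\prod_u\mathbf EZ^{2n_u}.\tag{6}$$

**Path decomposition.** Expand $|B(y_u)|^{k_u}$ as a sum over $k_u$ vertices of $B(y_u)$. Together with the vertices $x_w$ for the children $w$ of $u$, this gives an ordered list of $n_u$ *marks* in $B(y_u)$.

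Sum over the possible restrictions of $\phi$ to the orbits of all the $y_u$ and all the marks. The probability of a restriction is the product of $P(x,\phi(x))$ over its vertices. Within $B(y_u)$, the restriction splits uniquely into the orbit of $y_u$ and $n_u$ successive self-avoiding paths. The $i$th path has length $a_{u,i}\ge0$ and runs from the $i$th mark until it first meets the part already listed.

Reverse these paths. Each reversal changes the weight by a ratio of two degrees, hence by a factor $1+o(1)$. The resulting sum is described by the following experiment, which treats parents before children. At each $u$:

1. If $u$ is not a root, draw $y_u$ from $P(x_u,\cdot)$.
2. Run a walk from $y_u$ until its first repetition, and keep its $a_{u,0}$ distinct vertices.
3. For $i=1,\dots,n_u$, choose uniformly one of the $s_{u,i}=a_{u,0}+\dots+a_{u,i-1}$ positions kept so far for $u$. Run a new walk from there until its first repetition time $\tau_{u,i}$. Choose $a_{u,i}$ uniformly in $\{0,\dots,\tau_{u,i}-1\}$, and keep the first $a_{u,i}$ steps. Their endpoint is the $i$th mark.

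The left side of (6) equals
$$(1+o(1))\,\mathbf E\Big[\mathbf 1_{\mathcal G}\prod_u\prod_{i=1}^{n_u}\frac{s_{u,i}\,\tau_{u,i}}{L^2}\Big],\tag{7}$$
where $\mathcal G$ is the event that the kept positions are distinct vertices and that the vertices of the placement are distinct.

**Evaluation.** We have $\mathbf P(\mathcal G)\to1$, for three reasons. By Lemma 4(a), whp each walk avoids $v_1$, $v_2$ and all earlier walks at positive times. Each draw in step 1 hits one of these vertices with probability $O(L/\Delta)=o(1)$. Finally, whp all the $a_{u,i}$ are positive.

By Lemma 4(b), the repetition times divided by $L$ converge jointly to independent standard exponentials, and the product in (7) is uniformly integrable. If $E$ is standard exponential and $U$ is an independent uniform variable, then $\mathbf E[Ef(UE)]=\mathbf Ef(E)$. So the limit of (7) factorises over $u$. The factor for $n_u=m\ge1$ is
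$$\mathbf E\prod_{i=1}^m(E_0+\dots+E_{i-1})=\int_{0<s_1<\dots<s_m}s_1\cdots s_m\,e^{-s_m}\,ds=(2m-1)!!.$$
This proves (6). The same computation with one root and one mark gives $\mathbf E|B(v)|\sim L^2$.

By the method of moments, $\mathfrak m$ converges weakly to $\bigotimes_u z_u^{c_u}\,\mathbf P(Z^2\in dz_u)$. The method applies because this limit has an exponential moment.

**Adding the extra edges.** Condition on $\phi$ and fix a valid placement. Let $R$ be the union of the basins $B(y_u)$ with $u$ of depth less than $j$. The edge $\{x_u,y_u\}$ can be emitted by either endpoint, and the two probabilities sum to $(2+o(1))qP(x_u,y_u)$.

A vertex $x$ emits an extra edge touching $R$ with probability at most $q\min\{1,\mathbf 1_R(x)+P(x,R)\}$. These bounds sum to at most $(2+o(1))q|R|$. So, with probability at least
$$(1+o(1))(2q)^e\prod_uP(x_u,y_u)\,\exp\big(-(2+o(1))q|R|\big),$$
the extra edges touching $R$ are exactly those of the placement.

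Order the children in the two balls uniformly at random. Summing over placements, the probability that the balls form the ordered forest $F$ has limit inferior at least
$$\prod_{u:\ \mathrm{depth}(u)<j}\mathbf E\Big[e^{-tZ^2}\frac{(tZ^2)^{c_u}}{c_u!}\Big].$$
This is the Galton–Watson probability of $F$. These probabilities sum to $1$ over $F$, so the lower bounds are limits. ∎

**Corollary 6.** *Let $2qL^2\to t$ and $m/L^2\to\infty$. For any deterministic $V'\subset V$, at most $\theta(t)|V'|+o_{\mathbf P}(N)$ vertices of $V'$ lie in components of $\Gamma_q$ with more than $m$ vertices.*

*Proof.* Fix $K$. The component of $v$ contains more than $K$ basins exactly when the $K$-ball of $B(v)$ does. By Proposition 5 and Chebyshev's inequality, the number of such $v\in V'$ is $\mathbf P(|\mathcal T_t|>K)|V'|+o_{\mathbf P}(N)$.

The other components with more than $m$ vertices have total size at most $K\sum_B|B|\mathbf 1\{|B|>m/K\}$, where the sum is over basins. The mean of this bound is $O(K^2NL^2/m)=o(N)$. Let $K\to\infty$. ∎

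## 5. Large clusters merge

Write $\Gamma_p[\Lambda]$ for the subgraph induced by the points in a region $\Lambda$.

**Proposition 7.** *Fix $t>1$, put $\theta=\theta(t)$, and fix $0<\varepsilon<\theta/10$. The following holds for every sufficiently large integer $A$.*

*Suppose $2pL^2\to t$ and $\ell\le10A\sqrt L$. Let $D$ be a square, possibly the whole torus, and let $\Lambda$ contain the $\frac A2\sqrt L$-neighbourhood of $D$. Then, for large $n$, there is a random component $\mathcal C$ of $\Gamma_p[\Lambda]$ such that every deterministic square $D'\subset D$ satisfies*
$$\mathbf E\left(\theta\,\frac{\operatorname{area}(D')}{\ell^2}-\frac{|\mathcal C\cap D'|}N\right)_+\le5\varepsilon.$$

*Proof.* Choose $t_0\in(1,t)$ with $\theta(t_0)>\theta-\varepsilon$. Set
$$p_0=\frac{t_0}{2L^2},\qquad K=A^4,\qquad j=\lfloor A^{1/4}\rfloor,\qquad k=\lceil L/K\rceil.$$
Constants may depend on $t$ and $\varepsilon$, but not on $A$. Since $A$ is fixed as $n\to\infty$, we absorb $o(1)$ terms into $C/K$.

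Call a vertex *inner* if its orbit lies in $\Lambda$. Call it *wild* if its orbit reaches distance more than $\sqrt{AL}$ from it. By Lemma 4(c), the expected $\mu$-measure of the wild vertices is at most $Ce^{-c\sqrt A}$.

Let $\Gamma_q^*$ consist of the edges of $\phi$ and those extra edges of $\Gamma_q$ with both ends inner. Call its components *clusters*. A cluster is *large* if it contains at least $K$ basins. Inner vertices in the same cluster are connected in $\Gamma_q[\Lambda]$, because orbits in a common basin meet.

**Step 1: many vertices lie in large clusters.** In this step, balls and extra edges refer to $\mathcal H_{p_0}$.

Let $W$ be the set of $v$ for which the $j$-ball of $B(v)$ has at least $K$ nodes. Let $\theta_A$ be the corresponding probability for $\mathcal T_{t_0}$. A supercritical Galton–Watson process with finite offspring variance grows exponentially on survival. So $\theta_A>\theta-\varepsilon$ for large $A$. By Proposition 5,
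$$\max_x\mathbf E\,(P\mathbf 1_W(x)-\theta_A)^2\to0.\tag{8}$$

Call a basin *spoilt* if it contains a wild endpoint of an extra edge. The expected number of spoilt basins is at most $Ce^{-c\sqrt A}N/L^2$. Let $W'$ consist of the wild vertices and of those $v$ for which $B(v)$ is within distance $j$ of a spoilt basin. We claim that
$$\mathbf E\mu(W')\le C/K.\tag{9}$$

Put $J=e^{A^{1/3}}$. If $B(v)$ is within distance $j$ of a spoilt basin $B'$, then one of the following holds.

* The $2j$-ball of $B(v)$ has more than $J$ nodes. By Proposition 5, this has probability at most $(2j+1)t^{2j}/J+o(1)$.
* The $j$-ball of $B'$ has at most $J$ nodes. Each spoilt basin accounts for at most $J$ basins $B(v)$ in this way. By Cauchy–Schwarz and $\mathbf E\sum_B|B|^2\le CNL^2$, their expected total size is at most $CN(Je^{-c\sqrt A})^{1/2}$.

These bounds prove (9) for large $A$.

Suppose $v\in W\setminus W'$ is within distance $2$ of $D$. Non-wild vertices in a common basin are at most $2\sqrt{AL}$ apart. So the orbits of the endpoints of all extra edges in the $j$-ball of $B(v)$ stay within distance $(2j+4)\sqrt{AL}<\frac A2\sqrt L-2$ of $v$. These endpoints are therefore inner, and $v$ lies in a large cluster of $\Gamma_q^*$ for every $q\ge p_0$.

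**Step 2: neighbours rarely lie in different large clusters.** Increase $q$ from $0$ to $p$. A *birth* is a merger of two non-large clusters into a large one. Different births use disjoint sets of at least $K-1$ extra edges. The number of mergers of two large clusters is at most the number of births. Its mean is therefore at most $p|V|/(K-1)$.

Let $\mathcal A_{xy}(q)$ be the event that $x$ and $y$ are inner and lie in different large clusters of $\Gamma^*_q$. The mean number of mergers of two large clusters during $[p_0,p]$ equals
$$\int_{p_0}^p\sum_{x,y}P(x,y)\,\mathbf P(\mathcal A_{xy}(q)\mid U_x>q)\,dq.$$
The conditional probability is at least $\mathbf P(\mathcal A_{xy}(q))-q$. Hence some deterministic $q\in[p_0,p]$ satisfies
$$\sum_{x,y}\mu(x)P(x,y)\,\mathbf P(\mathcal A_{xy}(q))\le C/K.\tag{10}$$
Fix this $q$.

**Step 3: membership probabilities are almost harmonic.** Reveal the extra edges of $\Gamma_q$, and reveal $\phi$ along the orbits of their endpoints. Let $S$ be the union of these orbits, and let $\mathcal S$ be the information revealed. By Lemma 4(b), $\mathbf E\mu(S)\le CqL\le C/L$. Given $\mathcal S$, the values of $\phi$ outside $S$ are independent and have their original laws.

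The intersections of the large clusters with $S$ are determined by $\mathcal S$. Use them to number the large clusters $\mathcal C_1,\mathcal C_2,\dots$, and put
$$h_i(x)=\mathbf P(x\in\mathcal C_i\mid\mathcal S).$$
Give a walk the *label* $i$ if its first visit to $S$ occurs before time $\tau$ and lies in $\mathcal C_i$. If there is no such $i$, give it the label $0$. Then $h_i(x)$ is the probability that a walk from $x$ has label $i$.

The orbits of $x\ne y$, stopped on entering $S$, can be coupled with independent walks unless those walks meet by their first repetition times. Lemma 4(a) therefore gives, uniformly in $\mathcal S$ and $x\ne y$,
$$\sum_{i,i'}\big|\mathbf P(x\in\mathcal C_i,\ y\in\mathcal C_{i'}\mid\mathcal S)-h_i(x)h_{i'}(y)\big|=o(1).\tag{11}$$

A walk and its shift by $m$ steps have the same label unless one of three things happens: $X[0,m]$ meets $S$; or $\tau\le m$; or the shifted walk returns to $X[0,m]$ by its own first repetition time. Thus
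$$\sum_i|h_i(x)-P^mh_i(x)|\le2\Big[\mathbf P_x(X[0,m]\cap S\ne\emptyset)+\mathbf P_x(\tau\le m)+\mathbf E_x\eta(X[0,m])\Big].\tag{12}$$
Average over $x\sim\mu$ and use Lemma 4. This gives
$$\mathbf E\sum_i\|h_i-P^mh_i\|_{L^1(\mu)}\le C/K\qquad(0\le m\le k).\tag{13}$$

Put $g_i=k^{-1}\sum_{m=0}^{k-1}P^mh_i$. Then $g_i\ge0$, $\sum_ig_i\le1$ and $(I-P)g_i=(h_i-P^kh_i)/k$. Hence
$$\mathbf E\sum_i\|g_i-h_i\|_{L^1(\mu)}\le\frac CK,\qquad\mathbf E\sum_i\langle g_i,(I-P)g_i\rangle_\mu\le\frac C{Kk}.\tag{14}$$

**Step 4: one cluster dominates at most vertices.** Let $D^+$ be the set of vertices within distance $1$ of $D$, and let $w=\sum_ig_i$. By Step 1, for $x\in D^+$,
$$\sum_iPh_i(x)\ge\mathbf E[P\mathbf 1_W(x)\mid\mathcal S]-\mathbf E[P\mathbf 1_{W'}(x)\mid\mathcal S].$$
Combine this with (8), (9), (13), (14) and Markov's inequality. We get $w\ge\theta-3\varepsilon$ on $D^+$, outside a set of expected $\mu$-measure at most $C/K$.

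Non-wild vertices within distance $2$ of $D$ are inner. So (10) and (11) give
$$\mathbf E\sum_{x\in D^+}\mu(x)\sum_{i\ne i'}h_i(x)\,Ph_{i'}(x)\le C/K.$$
By (13) and (14), the same bound holds with $g_ig_{i'}$ in place of $h_iPh_{i'}$. Moreover,
$$\sum_{i\ne i'}g_ig_{i'}\ge w\,(w-\max_ig_i).$$
Apply Markov's inequality again. Outside a set of expected $\mu$-measure at most $C/K$, every $x\in D^+$ has an index $\iota(x)\ge1$ with
$$g_{\iota(x)}(x)\ge\theta-4\varepsilon,\qquad\sum_{i\ne\iota(x)}g_i(x)\le\varepsilon.$$
Put $\iota=0$ on the exceptional set, and extend $\iota$ to $D$ by making it constant on tiles.

**Step 5: the dominant cluster is the same at most vertices.** View $D$ as a square in the plane, and define
$$\sigma(z)=\ell^{-2}\,\mathbf E\operatorname{area}\{y:\ y,\,y+z\in D,\ \iota(y)\ne\iota(y+z)\}.$$
If $\iota(y)$ and $\iota(y+z)$ are nonzero and different, then $|\tilde g_i(y)-\tilde g_i(y+z)|\ge\theta/2$ for $i=\iota(y)$. So (2), (14) and Step 4 give $\sigma(z)\le C/K$ for $|z|\le15\sqrt k$.

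Every $z\in D-D$ has $|z|\le15A\sqrt L\le15A^3\sqrt k$. Splitting $z$ into $A^3$ equal steps and using the convexity of $D$, we get
$$\sigma(z)\le A^3\sigma(z/A^3)\le C/A.$$

Let $i^*$ be the value that $\iota$ takes on the largest area of $D$. It is $\mathcal S$-measurable. The pairs in $D^2$ with different values of $\iota$ have measure at least $\operatorname{area}(D)\cdot\operatorname{area}\{\iota\ne i^*\}$. Integrating $\sigma$ over $D-D$, which has area $4\operatorname{area}(D)$, gives
$$\mathbf E\operatorname{area}\{\iota\ne i^*\}\le C\ell^2/A.$$

Set $h_0=g_0=0$ and $\mathcal C_0=\emptyset$. By Step 4 and (14),
$$\mathbf E\Big((\theta-4\varepsilon)\frac{\operatorname{area}(D')}{\ell^2}-\sum_{x\in V\cap D'}\mu(x)h_{i^*}(x)\Big)_+\le C/A.$$
The sum is the conditional mean of $\mu(\mathcal C_{i^*}\cap D')$ given $\mathcal S$. By (11), the conditional variance is $o(1)$.

Finally, discard the wild vertices. The remaining vertices of $\mathcal C_{i^*}\cap D$ are inner, so they lie in one component $\mathcal C$ of $\Gamma_p[\Lambda]$. The total error is at most $4\varepsilon+C/A$, which is at most $5\varepsilon$ for large $A$. ∎

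## 6. Proof of the theorems when $\Delta=o(\sqrt n\log n)$

We return to $n$ random points and $\ell=1/r$. The whole point set need not be regular, so we localise. Partition the torus into square *blocks* of side $b\to\infty$, with $b=o(\ell)$. For a block $Q$, let $mQ$ be the concentric square of side $mb$. We use two facts.

**(T1)** For Poisson points of intensity $\rho$, the graph $\Gamma[7Q]$ has the same law as on the torus of side $9b$. These graphs are independent for blocks whose squares $9Q$ are disjoint.

**(T2)** Consider a region covering a fraction $\alpha\le1/2$ of the torus. On a configuration with $i$ points in the region, the density of the binomial law with respect to the Poisson law is
$$\frac{\mathbf P(\mathrm{Poi}((1-\alpha)n)=n-i)}{\mathbf P(\mathrm{Poi}(n)=n)}\le C,$$
by Stirling's formula. The total variation distance between the two laws equals that between $\mathrm{Bin}(n,\alpha)$ and $\mathrm{Poi}(n\alpha)$, which is at most $\alpha$.

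### Theorem 1: upper bound

If $\ell\le\Delta^{10}$, apply Corollary 6 with $L^2\ll m\ll n$.

Otherwise take $b\sim\Delta^3$. Let $Y_Q$ count the vertices of $Q$ in components with more than $\Delta^2$ vertices. It is determined by $\Gamma[3Q]$. By Corollary 6, (T1) and (T2), the variable $(Y_Q/(\rho b^2)-\theta(t))_+$ tends to $0$ in probability. It has bounded second moment, so it also tends to $0$ in mean. Since $\mathscr C_1\le\Delta^2+\sum_QY_Q$, the upper bound follows.

### Theorem 1: lower bound

Let $t>1$ and $\theta=\theta(t)$. If $\ell=O(\sqrt L)$, apply Proposition 7 with $D=\Lambda$ equal to the whole torus.

Now suppose $\ell/\sqrt L\to\infty$. Fix $0<\varepsilon<\theta/10$ and $\zeta>0$, and take $b\sim A\sqrt L$. Call $Q$ *good* if both of the following hold, and *bad* otherwise.

1. Some component of $\Gamma[5Q]$ has at least $(\theta-\varepsilon)\rho b^2$ vertices in each of the nine blocks of $3Q$.
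2. At most $(\theta+\varepsilon)\rho b^2$ vertices of $Q$ lie in components of $\Gamma[7Q]$ with more than $\theta\rho b^2/2$ vertices.

The torus of side $9b$ satisfies (S), because $\rho b^2\asymp\Delta L\gg L^2$. On that torus apply Corollary 6, and apply Proposition 7 with $D=3Q$, $\Lambda=5Q$ and a sufficiently small error parameter. By Markov's inequality and (T1), we can fix $A$ so that, for Poisson points and large $n$, a block is bad with probability at most $\zeta$.

Suppose $Q$ and $Q'$ are adjacent good blocks. Their components from condition 1 both lie in $\Gamma[7Q]$, and each has at least $(\theta-\varepsilon)\rho b^2$ vertices in $Q$. By condition 2 they intersect. So any connected set of $m$ good blocks yields a component of $\Gamma$ with at least $m(\theta-\varepsilon)\rho b^2$ vertices.

We finish with a Peierls argument. Any $s$ blocks include at least $cs$ whose squares $18Q$ are disjoint. The corresponding squares $9Q$ cover at most a quarter of the torus. By (T1) and (T2), the $s$ blocks are all bad with probability at most $C\zeta^{cs}$.

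View the blocks as a square grid, ignoring wrap-around. In such a grid, any set separating two sites contains a separating set that is connected when diagonal adjacency is allowed [9]. If the latter set has $s$ sites, it lies within distance $Cs$ of one of the two sites. There are at most $Cs^2C^s$ such sets.

Hence two given blocks fail to be joined by a path of good blocks with probability at most
$$\zeta'=\sum_{s\ge1}Cs^2C^s\zeta^{cs},$$
and $\zeta'\to0$ as $\zeta\to0$. By Markov's inequality, with probability at least $1-\sqrt{\zeta'}$,
$$\mathscr C_1\ge(1-\sqrt{\zeta'})(\theta-\varepsilon)n.$$
This proves Theorem 1. ∎

### Theorem 2 in this range

Here $M\asymp L^2$. Under the hypothesis of (a), for every fixed $t$ and large $n$, $\Gamma$ can be coupled to contain the graph of Theorem 1 with parameter $t$. Since $\theta(t)\to1$ as $t\to\infty$, (a) follows. The "if" part of (c) is Theorem 1 with $t=0$.

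For (b), suppose $(\mathbf E\xi-1)L^2=O(1)$. On a regular set, condition on $\phi$. A vertex $x$ emits a further edge touching $B(v)$ with probability at most
$$(\mathbf E\xi-1)\min\{1,\ \mathbf 1_{B(v)}(x)+2P(x,B(v))\}.$$
So $B(v)$ is a whole component with conditional probability at least $\exp(-C|B(v)|/L^2)$.

Since $\mathbf E|B(v)|\sim L^2$, the expected fraction of vertices in components of size at most $2L^2$ is bounded away from zero. This applies directly if $\ell\le\Delta^{10}$. Otherwise it transfers through (T1) and the total variation bound in (T2), with $b\sim\Delta^3$. Thus $\mathscr C_1/n$ does not tend to $1$. ∎

## 7. Proof of Theorem 2 when $\Delta\ge c\sqrt n\log n$

Now $M\asymp n$. The points are regular whp, and we condition on a regular set.

**Walk estimates.** Let $k=\lceil\sqrt n/(\log n)^{1/4}\rceil$ and $\bar P=k^{-1}\sum_{j=1}^kP^j$. We claim that, uniformly in $x$ and $y$,
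$$\sum_{1\le j\le2\sqrt n}P^j(x,y)\le\frac C{\sqrt n},\qquad\|\bar P(x,\cdot)-\mu\|_{\rm TV}\to0.\tag{15}$$
If $\ell<10$, both statements follow from $P(x,y)\le C/n$ and $P^{100}(x,y)\ge c/n$.

If $\ell\ge10$, then (1) gives $G_x(n^{-1/2})\le C/\sqrt n$. For $j\ge2$, Cauchy–Schwarz gives
$$P^j(x,y)\le P^{2\lfloor j/2\rfloor}(x,x)+P^{2\lceil j/2\rceil}(y,y).$$
Together with $P(x,y)\le2/\Delta$, this proves the first statement.

For the second, let $\nu_x$ be the spectral measure defined by $P^j(x,x)=\int\beta^j\,d\nu_x(\beta)$. By Lemma 3,
$$\sum_y\frac{(\bar P(x,y)-\mu(y))^2}{\mu(y)}\le\frac{Cn}{k^2}\int_{\beta<1}\frac{\beta^2\,d\nu_x}{(1-\beta)^2}\le\frac{Cn\ell^2}{k^2}G_x(\ell^{-2})\le\frac{C\ell^4\log n}{k^2}.$$
This tends to $0$ because $\ell^2\le C\sqrt n/\log n$. So (15) holds.

Fix $a\in(0,1]$ and let $b=\lfloor a\sqrt n\rfloor$. In $b$ steps, a stationary walk makes about $a^2$ visits on average to a given set of $b$ vertices. By (15), the mean number of visits given at least one is $O(1)$. So it hits the set with probability at least $ca^2$.

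Apply this to the set $X[0,b-1]$ on the event $\{\tau\ge b\}$, after mixing with $\bar P$. For large $n$ we obtain
$$\min_x\mathbf P_x(\tau\le3a\sqrt n)\ge ca^2.\tag{16}$$
In particular, $\tau/\sqrt n$ has a uniform exponential tail. Using (15) on successive time intervals of length $\lceil\sqrt n\rceil$, we get
$$\eta(R)\le\frac{C|R|}{\sqrt n},\qquad\mathbf P_x(\tau\le m)\le\frac{Cm}{\sqrt n}.\tag{17}$$

**Basins have linear size.** Take $a$ small and $m=\lfloor a^2\sqrt n\rfloor$. By (17), the set $S=\{v,\phi(v),\dots,\phi^{b-1}(v)\}$ has $b$ elements with probability at least $1-Ca$. Condition on such an initial segment of the orbit.

Let $Y$ count the vertices outside $S$ whose orbits enter $S$ within $m$ steps, so that $Y\le|B(v)|$. Reversing paths and using (17),
$$\mathbf EY\ge\frac12\sum_{y\in S}\sum_{j=1}^m\mathbf P_y\big(\tau>j,\ X[1,j]\cap S=\emptyset\big)\ge\frac{bm}4.$$

Write $Y$ as a sum of indicators of paths into $S$. Paths that share no vertex outside $S$ are independent. Two paths that share such a vertex and are both present merge at some $z\notin S$ and then coincide. Since $\sum_xP^j(x,z)\le2$ for all $j$,
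$$\operatorname{Var}Y\le(2m+2)^2\sum_z\sum_{j=1}^mP^j(z,S)\le Cbm^3.$$
Chebyshev's inequality now gives, for large $n$,
$$\mathbf P\big(|B(v)|<a^3n/10\big)\le Ca.\tag{18}$$
This completes the proof of (c).

**Basins are equidistributed.** Let $\kappa(x,y)=\mathbf P(B(x)=B(y))$ and $\bar\kappa=\mathbf E\sum_B\mu(B)^2$.

For $x\ne y$, apply the argument for (12) with $S$ equal to the orbit of $y$ and a single label. After averaging over $S$, (15) and (17) show that the right side is $O(k/\sqrt n)=o(1)$ for all shifts of at most $k$ steps. By the mixing statement in (15),
$$\kappa(x,y)=\sum_z\mu(z)\kappa(z,y)+o(1).$$
By symmetry, $\kappa(x,y)=\bar\kappa+o(1)$ uniformly in $x\ne y$. Consequently
$$\mathbf E\sum_B\|P\mathbf 1_B-\mu(B)\|_{L^2(\mu)}^2=\sum_{x,y}\mu(x)P^2(x,y)\kappa(x,y)-\bar\kappa\to0.\tag{19}$$

**Proof of (a).** Fix $a$. There are at most $10/a^3$ basins of size at least $a^3n/10$. By (19), whp every two of them, $B$ and $B'$, satisfy $\sum_{x\in B}P(x,B')\ge c_an$.

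Given such a $\phi$, the probability that no second choice joins $B$ to $B'$ is at most $\exp(-c_an\,\mathbf P(\xi\ge2))$, which tends to $0$. So whp these basins lie in one component. By (18), they miss an expected fraction at most $Ca$ of the vertices. Let $a\to0$.

**Proof of (b).** Fix a small $a$, and let $x,y$ be independent with law $\mu$. By (16), with probability at least $ca^2$ the orbit of $y$ has at most $3a\sqrt n$ vertices. By (17), the orbit of $x$ then misses it with probability at least $1/2$. Hence $\bar\kappa$ is bounded away from $1$. It follows that, with probability bounded away from zero, the largest basin misses a positive fraction of the vertices.

If $n(\mathbf E\xi-1)=O(1)$, then with probability bounded away from zero, independently of $\phi$, every $\xi_x$ equals $1$. Thus $\mathscr C_1/n$ does not tend to $1$.

Every sequence of parameters has a subsequence covered by Section 6 or by this section, so Theorem 2 is proved. ∎
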